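\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin = 1in]{geometry}
\usepackage{natbib}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Reals}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Bernoulli}{\operatorname{Bernoulli}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}

\title{Attenuation and Inflation from Omitted Covariates in Cox Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Omitting a prognostic variable from a Cox model changes the remaining coefficients, even when all covariates are independent. The change is usually described as attenuation toward zero. Bretagnolle and Huber-Carol (1988) proved this for a single retained covariate, but for several retained covariates their result holds only up to a certain follow-up time. We show that this restriction cannot be removed in general. For every nonconstant, positive frailty with finite mean, adjusting for two independent binary covariates can \emph{inflate} the coefficient of a randomized treatment. With one omitted binary covariate and one retained three-valued covariate, the inflation can be arbitrarily large. We also show that the restriction can be removed when the retained covariates have log-concave densities: every nonzero coefficient is then strictly attenuated, for every nonconstant frailty and any length of follow-up. Signs are preserved in all cases.
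\end{abstract}

\section{Introduction}

No survival analysis includes every prognostic variable. In linear regression, omitting a variable that is independent of the others leaves their coefficients unchanged. The proportional hazards model \citep{cox1972} lacks this property. Individuals with unfavorable values of the omitted variable fail first, and they are lost fastest from the groups whose measured risk is highest. The groups therefore become more alike over time, which suggests that fitted hazard ratios should understate the conditional ones. If so, a fitted hazard ratio could be read as conservative.

\citet{bretagnolle1988} studied this claim for independent, time-constant covariates. They proved underestimation when one covariate is retained. When several are retained, they proved that each effect is underestimated provided that follow-up stops before a certain time. This leaves open whether attenuation holds for arbitrary follow-up. The open case is the usual one in applications, and includes randomized trials analyzed with covariate adjustment.

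We answer this question. Write $\beta$ for the true coefficients and $\beta^\star$ for the large-sample target of the partial likelihood estimator. Our results are the following.
\begin{enumerate}
\item Attenuation fails in general. For every nonconstant, positive frailty with finite mean, there is a trial with three independent binary covariates in which $\beta^\star_j / \beta_j > 1$ for the treatment (Proposition~\ref{prop:inflate}).
\item The ratio $\beta^\star_j / \beta_j$ has no upper bound, even when $\beta_j$ is fixed, two covariates are retained, and the omitted covariate is binary (Proposition~\ref{prop:unbounded}). It is always positive (Proposition~\ref{prop:sign}).
\item Attenuation holds for arbitrary follow-up when the retained covariates have log-concave densities (Proposition~\ref{prop:logconcave}). It also holds for a binary treatment adjusted for normal covariates, if the absolute log hazard ratio is at most twice the standard deviation of the prognostic index (Proposition~\ref{prop:normal}).
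\end{enumerate}

\subsection{Related Work}

\citet{gail1984} showed that omitting balanced covariates biases treatment effects in nonlinear models. \citet{struthers1986} identified the limit of the partial likelihood estimator under misspecification and treated the case of one retained and one omitted covariate; \citet{lin1989} developed inference for this limit. The closest predecessor of our work is \citet{bretagnolle1988}. The size of the bias was later studied by \citet{schmoor1997}, \citet{henderson1999} and \citet{lin2013}. Its consequences for interpreting trials are discussed by \citet{aalen2015} and \citet{daniel2021}.

Two special structures make the problem essentially one-dimensional. A positive stable frailty preserves proportional hazards and shrinks all coefficients by the same factor \citep{hougaard1986}. With jointly normal covariates, misspecified regressions typically recover $\beta$ up to a scalar \citep{li1989}. Apart from such cases, we know of no proof of coordinatewise attenuation for several covariates and unrestricted follow-up, and of no counterexample with independent covariates and censoring. Our positive results use the monotonicity theorem of \citet{efron1965} and the familiar fact that mean frailty declines among survivors \citep{vaupel1979}.

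\section{Notation and Definition of the Limiting Coefficients}
\label{sec:notation}

Let $T$ be a survival time, $X = (X_1, \ldots, X_p)$ the retained covariates, and $Z \ge 0$ a \emph{frailty} that collects the omitted ones. The true model is
\begin{align}
  \label{eq:model}
  \Pr(T > t \mid X, Z) = \exp\{-\Lambda(t) \, Z \, e^{\eta}\}
  \quad \text{where} \quad \eta = \beta^\top X.
\end{align}
Here $\Lambda$ is continuous and nondecreasing on $[0,\infty)$ with $\Lambda(0) = 0$. Omitted covariates $H$ with coefficients $\gamma$ correspond to $Z = e^{\gamma^\top H}$. We allow $T = \infty$, so that \eqref{eq:model} covers mixture cure models, where $\Pr(Z = 0) > 0$, and promotion-time cure models, where $\Lambda$ is bounded \citep{yakovlev1996}. Given a censoring time $C \in [0,\infty]$, we observe $X$, $Y = \min(T, C)$ and $\delta = 1(T \le C, \, T < \infty)$.

\paragraph{The Limiting Coefficients}
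The analyst fits a Cox model in $X$. Up to a constant, the population log partial likelihood is
\begin{align*}
  \ell(b) = \E\left[ \delta \{ b^\top X - \phi_Y(b) \} \right]
  \quad \text{where} \quad
  \phi_t(b) = \log \E(e^{b^\top X} \mid Y \ge t).
\end{align*}
Under the assumptions below, $\ell$ has a unique maximizer $\beta^\star$ (Lemma~\ref{lem:basic}). All of our results concern $\beta^\star$. The partial likelihood estimator converges to it under the usual regularity conditions \citep{struthers1986,lin1989}. These conditions hold in our counterexamples, which have bounded covariates, a constant baseline hazard and a fixed follow-up time. For $\beta_j \ne 0$, we call the $j$th coefficient \emph{attenuated} if $0 < \beta_j^\star / \beta_j < 1$ and \emph{inflated} if $\beta^\star_j / \beta_j > 1$.

\subsection{Assumptions}

\paragraph{Assumption 1: Independent Covariates.}
The variables $X_1, \ldots, X_p, Z$ are mutually independent.

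\paragraph{Assumption 2: Independent Censoring.}
The censoring time $C$ is independent of $(T, X, Z)$, and $\Pr(\delta = 1) > 0$.

\paragraph{Assumption 3: Nondegeneracy.}
None of $X_1, \ldots, X_p, Z$ is almost surely constant, and $\E(e^{s X_j}) < \infty$ for all $s \in \Reals$ and all $j$.

\vspace{1em}

Assumptions 1 and 2 exclude confounding and covariate-dependent censoring, so neither can account for the inflation found below. No moments of $Z$ are assumed.

\section{When Omitted Covariates Attenuate}

We begin with the direction of each effect. The case $\beta_j = 0$ of the following result is classical \citep[see][]{lin1989}. Proofs of all propositions are given in the Supplementary Material.

\begin{proposition}
  \label{prop:sign}
  Under Assumptions 1--3, $\sign(\beta^\star_j) = \sign(\beta_j)$ for every $j$.
\end{proposition}

Magnitudes are harder to control because selection makes the covariates dependent within risk sets. An error in one coefficient then affects the score equations of the others. Log-concavity controls the direction of this effect.

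\begin{proposition}
  \label{prop:logconcave}
  Suppose that Assumptions 1--3 hold and that each $X_j$ with $\beta_j \ne 0$ has a log-concave density. Then
  \begin{align*}
    0 < \beta^\star_j / \beta_j < 1 \qquad \text{for every $j$ with $\beta_j \ne 0$.}
  \end{align*}
\end{proposition}

The covariates may have different distributions and need not be symmetric. The frailty may be discrete, heavy-tailed, or have an atom at zero. When $p = 1$ the proof does not use log-concavity, and it recovers the one-covariate theorem of \citet{bretagnolle1988}.

\paragraph{Randomized Trials}
A binary treatment has no density, so it needs a separate argument. From here on we write $X = (A, V)$ and $\beta = (\beta_A, \beta_V)$, where $A \in \{0,1\}$ is the treatment and $V$ contains the adjustment covariates. In the next result the components of $V$ may be correlated.

\begin{proposition}
  \label{prop:normal}
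  Suppose that Assumptions 2--3 hold, that $A$, $V$ and $Z$ are independent, and that $V$ is multivariate normal with nonsingular covariance. Let $\sigma^2 = \Var(\beta_V^\top V)$. If $0 < |\beta_A| \le 2\sigma$, then $0 < \beta^\star_A / \beta_A < 1$.
\end{proposition}

\section{When Omitted Covariates Inflate}

By a \emph{balanced trial} we mean an instance of \eqref{eq:model} that satisfies Assumptions 1--3, has $A \sim \Bernoulli(1/2)$ and a constant baseline hazard, and censors everyone at the same finite time $\tau$.

\begin{proposition}
  \label{prop:inflate}
  Let $Z$ be any nonconstant frailty with $\Pr(Z > 0) = 1$ and $\E(Z) < \infty$, and let $\beta_A \ne 0$. Then there is a balanced trial with this frailty and this treatment effect in which
  \begin{align*}
    \beta^\star_A / \beta_A > 1.
  \end{align*}
  One can take $V$ to consist of either (i) two independent binary covariates or (ii) a single covariate with three values.
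\end{proposition}

Thus the follow-up restriction of \citet{bretagnolle1988} cannot be dropped. This remains so if the frailty is required to be gamma, log-normal, inverse Gaussian or two-point, however small its variance. Some condition on $Z$ is needed, since positive stable frailties, which have infinite mean, always attenuate.

\begin{proposition}
  \label{prop:unbounded}
  For every $\beta_A \ne 0$ and every $M < \infty$, there is a balanced trial with one omitted covariate $H \sim \Bernoulli(1/2)$ and one three-valued adjustment covariate $V$ in which $\beta^\star_A / \beta_A > M$.
\end{proposition}

For example, a treatment that multiplies every individual's hazard by $0.99$ can have an adjusted hazard ratio that converges to a value below $0.01$.

\subsection{The Source of the Inflation}

Our constructions have a large low-risk population and a small high-risk group. Few low-risk individuals fail, so there is almost no selection among them. They nevertheless determine the fitted coefficients of $V$, which stay near their true values. The high-risk group loses its frailest members early, and the fitted model then gives its survivors too much weight in the risk sets. Late in follow-up, these survivors come disproportionately from the arm with the lower hazard. That arm is expected to produce events that do not occur, and the treatment coefficient grows to compensate.

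The proof makes ``late'' explicit. Scale the model so that $\E(Z) = 1$ and so that the high-risk group has hazard $Z$ in one arm and $cZ$ in the other, with $c = e^{|\beta_A|}$. Let $L(u) = \E(e^{-uZ})$. The constructions for Proposition~\ref{prop:inflate} succeed for any $\tau$ such that
\begin{align}
  \label{eq:criterion}
  c \, K(\tau) > K(c\tau)
  \quad \text{where} \quad
  K(s) = \int_0^s \{L(u) + L'(u)\} \, du.
\end{align}
For a gamma frailty with variance one, $K(s) = \log(1 + s) - s/(1+s)$. Taking $c = \tau = 2$ gives $cK(\tau) - K(c\tau) = \log(9/5) - 8/15 > 0$. In this case two thirds of the high-risk group fail in the better arm.

\section{Discussion}

Omitting an independent covariate from a Cox model preserves the signs of the remaining coefficients. With several retained covariates, its effect on their size depends on their distribution. They are attenuated if the covariates have log-concave densities, and they can be inflated without limit otherwise.

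It follows that adding prognostic covariates need not move a treatment coefficient steadily away from zero. In the trials of Propositions~\ref{prop:inflate} and~\ref{prop:unbounded}, the unadjusted coefficient is smaller in magnitude than $\beta_A$, by the one-covariate theorem. Adjusting for $V$ overshoots $\beta_A$, and adjusting also for the omitted variable returns to it. Stratifying on a finite-valued $V$ avoids the overshoot, because the limiting score is then a sum of decreasing one-covariate scores, each with its root between $0$ and $\beta_A$.

Our counterexamples use rare events and very strong covariate effects, and we do not claim that large inflation is common in practice. We have not determined whether inflation can occur with exactly two retained covariates that are both binary, or whether the condition $|\beta_A| \le 2\sigma$ in Proposition~\ref{prop:normal} is needed.

\begin{thebibliography}{99}

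\bibitem[Aalen et~al., 2015]{aalen2015}
Aalen, O.~O., Cook, R.~J., and R{\o}ysland, K. (2015). Does Cox analysis of a randomized survival study yield a causal treatment effect? \emph{Lifetime Data Analysis}, 21:579--593.

\bibitem[Bretagnolle and Huber-Carol, 1988]{bretagnolle1988}
Bretagnolle, J. and Huber-Carol, C. (1988). Effects of omitting covariates in Cox's model for survival data. \emph{Scandinavian Journal of Statistics}, 15:125--138.

\bibitem[Cox, 1972]{cox1972}
Cox, D.~R. (1972). Regression models and life-tables. \emph{Journal of the Royal Statistical Society, Series B}, 34:187--220.

\bibitem[Daniel et~al., 2021]{daniel2021}
Daniel, R., Zhang, J., and Farewell, D. (2021). Making apples from oranges: Comparing noncollapsible effect estimators and their standard errors after adjustment for different covariate sets. \emph{Biometrical Journal}, 63:528--557.

\bibitem[Efron, 1965]{efron1965}
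Efron, B. (1965). Increasing properties of P\'olya frequency functions. \emph{Annals of Mathematical Statistics}, 36:272--279.

\bibitem[Gail et~al., 1984]{gail1984}
Gail, M.~H., Wieand, S., and Piantadosi, S. (1984). Biased estimates of treatment effect in randomized experiments with nonlinear regressions and omitted covariates. \emph{Biometrika}, 71:431--444.

\bibitem[Henderson and Oman, 1999]{henderson1999}
Henderson, R. and Oman, P. (1999). Effect of frailty on marginal regression estimates in survival analysis. \emph{Journal of the Royal Statistical Society, Series B}, 61:367--379.

\bibitem[Hougaard, 1986]{hougaard1986}
Hougaard, P. (1986). Survival models for heterogeneous populations derived from stable distributions. \emph{Biometrika}, 73:387--396.

\bibitem[Li and Duan, 1989]{li1989}
Li, K.-C. and Duan, N. (1989). Regression analysis under link violation. \emph{Annals of Statistics}, 17:1009--1052.

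\bibitem[Lin and Wei, 1989]{lin1989}
Lin, D.~Y. and Wei, L.~J. (1989). The robust inference for the Cox proportional hazards model. \emph{Journal of the American Statistical Association}, 84:1074--1078.

\bibitem[Lin et~al., 2013]{lin2013}
Lin, N.~X., Logan, S., and Henley, W.~E. (2013). Bias and sensitivity analysis when estimating treatment effects from the Cox model with omitted covariates. \emph{Biometrics}, 69:850--860.

\bibitem[Schmoor and Schumacher, 1997]{schmoor1997}
Schmoor, C. and Schumacher, M. (1997). Effects of covariate omission and categorization when analysing randomized trials with the Cox model. \emph{Statistics in Medicine}, 16:225--237.

\bibitem[Struthers and Kalbfleisch, 1986]{struthers1986}
Struthers, C.~A. and Kalbfleisch, J.~D. (1986). Misspecified proportional hazard models. \emph{Biometrika}, 73:363--369.

\bibitem[Vaupel et~al., 1979]{vaupel1979}
Vaupel, J.~W., Manton, K.~G., and Stallard, E. (1979). The impact of heterogeneity in individual frailty on the dynamics of mortality. \emph{Demography}, 16:439--454.

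\bibitem[Yakovlev and Tsodikov, 1996]{yakovlev1996}
Yakovlev, A.~Y. and Tsodikov, A.~D. (1996). \emph{Stochastic Models of Tumor Latency and Their Biostatistical Applications}. World Scientific.

\end{thebibliography}

\clearpage
\appendix
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{section}{0}
\setcounter{equation}{0}

\begin{center}
  {\Large\bfseries Supplementary Material\par}
\end{center}

\section{Properties of the Limiting Partial Likelihood}

We repeatedly use \emph{Chebyshev's association inequality}: two nondecreasing functions of a real random variable have nonnegative covariance. The covariance is positive if one function is strictly increasing and the other is not almost surely constant. Conditioning on one coordinate at a time extends the nonstrict inequality to coordinatewise nondecreasing functions of independent variables (Harris's inequality).

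Let $L(u) = \E(e^{-uZ})$ and $g(u) = -L'(u) = \E(Z e^{-uZ})$. Both are positive and finite for $u > 0$. The ratio $g/L$ is strictly decreasing, because its derivative is minus the variance of $Z$ under the law tilted by $e^{-uZ}$.

Let $T^\circ$ be the first point of a Poisson process with rate $Z e^\eta$, with $T^\circ = \infty$ if $Z = 0$. We may realize \eqref{eq:model} as $T = \inf\{t : \Lambda(t) \ge T^\circ\}$, with $C$ independent of $(T^\circ, X, Z)$. Almost surely, $\delta = 1$ exactly when $T^\circ$ is finite and at most $\Lambda(C)$, and then $\Lambda(Y) = T^\circ$. Define $G(u) = \Pr\{\Lambda(C) \ge u\}$ and
\begin{align*}
  N(u) = e^\eta g(u e^\eta), \qquad
  D(u) = e^{b^\top X} L(u e^\eta), \qquad
  \lambda(u) = \frac{\E\{N(u)\}}{\E\{D(u)\}}.
\end{align*}
Thus $N$ is the conditional density of $T^\circ$ on $(0,\infty)$ given $X$. The dependence of $D$ and $\lambda$ on $b$ is suppressed.

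\begin{lemma}
  \label{lem:basic}
  Under Assumptions 1--3, $\ell$ is finite, differentiable and strictly concave, and its superlevel sets are compact. Its gradient is the absolutely convergent double integral
  \begin{align}
    \label{eq:score}
    U(b) = \int_0^\infty G(u) \, \E\big[ X \{N(u) - \lambda(u) D(u)\} \big] \, du.
  \end{align}
  If $U_k(b) = 0$ for all $k \ne j$, then $\sign(\beta^\star_j - b_j) = \sign\{U_j(b)\}$.
\end{lemma}

\begin{proof}
Let $S(u) = \E\{L(ue^\eta)\} = \Pr(T^\circ > u)$ and $\varphi(b,u) = \log[\E\{D(u)\} / S(u)]$. Since $\Pr(Y \ge t \mid X) = \Pr(C \ge t) \, L\{\Lambda(t) e^\eta\}$, we have
\begin{align*}
  \ell(b) = \E[\delta\{b^\top X - \varphi(b, T^\circ)\}].
\end{align*}
For each $u$, $\varphi(\cdot, u)$ is the cumulant generating function of a law equivalent to that of $X$, so it is smooth and strictly convex. It satisfies
\begin{align*}
  -\varphi(-b, u) \le \varphi(b,u) \le \log \E(e^{b^\top X}) - \log S(u).
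\end{align*}
Also $\E\{-\delta \log S(T^\circ)\} \le -\int_0^1 \log s \, ds = 1$. Hence $\delta \varphi(b, T^\circ)$ is integrable for every $b$, and $\ell$ is finite and strictly concave.

Difference quotients of convex functions are monotone, so we may differentiate under the expectation. This gives \eqref{eq:score}. Absolute convergence follows from Jensen's inequality, which gives
\begin{align*}
  \frac{\E\{|X_j| D(u)\}}{\E\{D(u)\}}
  \le \log \frac{\E\{e^{|X_j|} D(u)\}}{\E\{D(u)\}}
  \le \log 2 + |\varphi(b + e_j, u)| + |\varphi(b - e_j, u)| + |\varphi(b,u)|,
\end{align*}
where $e_j$ is the $j$th unit vector.

For $v \ne 0$, the ratio $\varphi(sv, u)/s$ increases to $\operatorname{ess\,sup} v^\top X$ as $s \to \infty$. Therefore $\ell(sv)/s \to \E\{\delta (v^\top X - \operatorname{ess\,sup} v^\top X)\}$. This limit lies in $[-\infty, 0)$, because $v^\top X$ is nonconstant and $\Pr(\delta = 1 \mid X) = \int G(u) N(u) \, du > 0$. A finite concave function that tends to $-\infty$ along every ray has compact superlevel sets.

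Finally, suppose that $U_k(b) = 0$ for $k \ne j$. If $U_j(b) = 0$, then $b = \beta^\star$. Otherwise $b \ne \beta^\star$, and concavity gives $0 < \ell(\beta^\star) - \ell(b) \le U_j(b) (\beta^\star_j - b_j)$.
\end{proof}

\begin{lemma}
  \label{lem:ratio}
  Let $v \ne 0$. Suppose that, for every $u > 0$, the ratio $\E\{N(u) \mid v^\top X\} / \E\{D(u) \mid v^\top X\}$ is a strictly decreasing function of $v^\top X$. Then $v^\top U(b) < 0$.
\end{lemma}

\begin{proof}
The quantity $\E[v^\top X \{N(u) - \lambda(u) D(u)\}]$ equals $\E\{D(u)\}$ times the covariance of $v^\top X$ with this ratio, computed under the law tilted by $D(u)$. It is negative by Chebyshev's inequality. Now apply \eqref{eq:score}.
\end{proof}

The next lemma uses the following theorem of \citet{efron1965}. If $\xi_1, \ldots, \xi_m$ are independent with log-concave densities and $\Phi$ is nondecreasing in each argument, then $\E\{\Phi(\xi_1, \ldots, \xi_m) \mid \sum_k \xi_k = r\}$ is nondecreasing in $r$. We also use the standard fact that $\sum_k \xi_k$ has a log-concave density.

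\begin{lemma}
  \label{lem:face}
  Suppose that Assumptions 1--3 hold with $\beta = (1, \ldots, 1)$, and that $X_k$ has a log-concave density for each $k \ne j$. If $b_j = 1$ and $0 \le b_k \le 1$ for $k \ne j$, then $U_j(b) < 0$.
\end{lemma}

\begin{proof}
Set
\begin{align*}
  R = \sum_{k \ne j} X_k, \quad
  B = \sum_{k \ne j} b_k X_k, \quad
  W = Z e^R, \quad
  \psi(w) = \E(e^B \mid W = w), \quad
  \chi(w) = \frac{w}{\psi(w)}.
\end{align*}
By independence, with $s = u e^x$,
\begin{align*}
  \frac{\E\{N(u) \mid X_j = x\}}{\E\{D(u) \mid X_j = x\}}
  = \frac{\E(W e^{-sW})}{\E\{\psi(W) e^{-sW}\}}.
\end{align*}
This is the mean of $\chi(W)$ under the law tilted by $\psi(W) e^{-sW}$. Its derivative in $s$ is minus the covariance of $\chi(W)$ and $W$ under that law. By Lemma~\ref{lem:ratio}, it suffices to show that $\chi$ is nondecreasing on a set that carries the law of $W$, and that $\chi(W)$ is not almost surely constant. If $p = 1$, then $\chi(W) = Z$ and both claims hold. Suppose now that $p \ge 2$.

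\emph{Monotonicity.} Let $f$ be the density of $R$, and let $h(r) = \E(e^B \mid R = r)$ on the interior of its support. Efron's theorem, applied to $e^B$ and to $-e^{B - R}$, shows that $h(r)$ is nondecreasing and that $h(r) e^{-r}$ is nonincreasing. In other words, $\log h$ is nondecreasing and $1$-Lipschitz. Extend $h$ continuously to $\Reals$, making it constant beyond any finite endpoint. This preserves both properties.

Let $\nu$ be the law of $\log Z$ given $Z > 0$. Given $\log W = \omega \in \Reals$, the law of $\log Z$ is $Q_\omega(dv) \propto f(\omega - v) \, \nu(dv)$, where we consider only $\omega$ for which the normalizing constant is positive. Hence
\begin{align}
  \label{eq:chi}
  \frac{1}{\chi(e^\omega)} = \int h(\omega - v) \, e^{-\omega} \, Q_\omega(dv).
\end{align}
For $\omega < \omega'$ and $v < v'$, log-concavity gives
\begin{align*}
  f(\omega' - v') \, f(\omega - v) \ge f(\omega' - v) \, f(\omega - v').
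\end{align*}
So $Q_\omega$ increases with $\omega$ in likelihood ratio order, and hence stochastically. The integrand in \eqref{eq:chi} is nonincreasing in $v$ and nonincreasing in $\omega$. It follows that \eqref{eq:chi} is nonincreasing in $\omega$. If $W$ has an atom at zero, then $\chi(0) = 0$, so $\chi$ is nondecreasing there as well.

\emph{Nonconstancy.} Suppose that $\chi(W) = \chi_0$ almost surely. Then $\E(W) = \chi_0 \E(e^B) < \infty$ and $\E(W e^{-W}) = \chi_0 \E(e^B e^{-W})$. Thus $Z e^{R - B}$ and $e^{-W}$ are uncorrelated under the law tilted by $e^B$. Under that law, $Z$ and the $X_k$ are still independent. The variable $Z e^{R-B}$ is nondecreasing in each of them and $e^{-W}$ is nonincreasing in each, and both are strictly monotone in $Z$. Their conditional covariance given $X$ is therefore negative. The covariance of their conditional means is nonpositive by Harris's inequality. So their covariance is negative, which is a contradiction.
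\end{proof}

\section{Proofs of the Attenuation Results}

\paragraph{Proof of Proposition~\ref{prop:sign}.}
We first show that
\begin{align}
  \label{eq:zero}
  \sign\{U_j(b)\} = \sign(\beta_j) \qquad \text{whenever } b_j = 0.
\end{align}
By \eqref{eq:score} and Fubini's theorem, $U_j(b) = \E\{X_j \, m(X)\}$, where
\begin{align*}
  m(X) = \Pr(\delta = 1 \mid X) - e^{b^\top X} \int_0^\infty G(u) \, \lambda(u) \, L(u e^\eta) \, du
\end{align*}
is almost surely finite and has mean zero. The first term is a nondecreasing function of $\eta$, because $T^\circ$ can be written as a unit exponential variable divided by $Z e^\eta$. The integral is strictly decreasing in $\eta$ where it is finite. The factor $e^{b^\top X}$ does not involve $X_j$. By independence, $\E\{m(X) \mid X_j\}$ is strictly increasing, constant, or strictly decreasing in $X_j$ according as $\beta_j$ is positive, zero, or negative. Chebyshev's inequality gives \eqref{eq:zero}. The proposition follows by applying Lemma~\ref{lem:basic} at the maximizer of $\ell$ on the hyperplane $\{b_j = 0\}$. \qed

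\paragraph{Proof of Proposition~\ref{prop:logconcave}.}
If $\beta_k = 0$, then $\beta^\star_k = 0$ by Proposition~\ref{prop:sign}, so deleting $X_k$ leaves the other coordinates of $\beta^\star$ unchanged. Delete all such covariates and replace each remaining $X_k$ by $\beta_k X_k$. This preserves log-concavity and the ratios $\beta^\star_k / \beta_k$. We may therefore assume that $\beta = (1, \ldots, 1)$.

Let $b$ maximize $\ell$ over $[0,1]^p$. If $b_j = 0$, then $U_j(b) > 0$ by \eqref{eq:zero}. If $b_j = 1$, then $U_j(b) < 0$ by Lemma~\ref{lem:face}. In either case, moving $b_j$ slightly into $(0,1)$ would increase $\ell$. Hence $b \in (0,1)^p$, so that $U(b) = 0$ and $b = \beta^\star$. \qed

\paragraph{Proof of Proposition~\ref{prop:normal}.}
An invertible affine transformation of $V$ does not change $\beta^\star_A$. Choose one that gives independent normal coordinates, the first being $\beta_V^\top \{V - \E(V)\}$, and absorb the constant into $\Lambda$. The other coordinates have true coefficient zero and can be deleted as above. We are left with
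\begin{align*}
  X_1 = \beta_A A, \qquad X_2 \sim \operatorname{Normal}(0, \sigma^2), \qquad \beta = (1,1).
\end{align*}
Proposition~\ref{prop:sign} gives $\beta^\star_1 > 0$, and it remains to show that $\beta^\star_1 < 1$.

Let $b = (1, r)$ maximize $\ell$ on the line $\{b_1 = 1\}$, so that $U_2(b) = 0$. By Lemma~\ref{lem:basic}, it suffices to show that $U_1(b) < 0$. Since $U_2(1, 0) > 0$ by \eqref{eq:zero}, concavity gives $r > 0$. If $r \le 1$, the claim is Lemma~\ref{lem:face}.

Suppose that $r = 1 + \epsilon$ with $\epsilon > 0$. Then
\begin{align}
  \label{eq:index}
  \frac{\E\{N(u) \mid \eta\}}{\E\{D(u) \mid \eta\}}
  = \frac{g(u e^\eta)}{L(u e^\eta)} \times \frac{1}{\E(e^{\epsilon X_2} \mid \eta)}.
\end{align}
Let $\Psi(\theta) = \log \E[\exp\{\theta X_1 - X_1^2 / (2\sigma^2)\}]$. Since $X_2 = \eta - X_1$, Bayes' rule gives
\begin{align*}
  \log \E(e^{\epsilon X_2} \mid \eta) = \epsilon \eta + \Psi(\eta/\sigma^2 - \epsilon) - \Psi(\eta / \sigma^2).
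\end{align*}
Now $\Psi''(\theta)$ is the variance of a law on $\{0, \beta_A\}$, so $\Psi'' \le \beta_A^2/4 \le \sigma^2$. The last display therefore has nonnegative derivative in $\eta$, and \eqref{eq:index} is strictly decreasing. Lemma~\ref{lem:ratio} with $v = (1,1)$ gives $U_1(b) = U_1(b) + U_2(b) < 0$. \qed

\section{Proofs of the Inflation Results}

Relabeling the arms changes the signs of both $\beta_A$ and $\beta_A^\star$, and constant factors can be absorbed into the baseline hazard. We therefore assume that $c = e^{\beta_A} > 1$ and $\E(Z) = 1$. Then $L$ and $g$ are continuous on $[0, \infty)$ with $L(0) = g(0) = 1$. We take $\Lambda(t) = t$ and $C = \tau$, so that $G$ is the indicator of $[0,\tau]$.

Let $V$ take finitely many values $v$, with probabilities proportional to masses $m_v$. The value $v = 0$ is the high-risk group and has $m_0 = 1$. At working coefficients $(b_A, b_V)$, and for $a \in \{0,1\}$, put
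\begin{align*}
  N_{av}(u) = c^a \, m_v e^{\beta_V^\top v} \, g(c^a e^{\beta_V^\top v} u),
  \qquad
  D_{av}(u) = e^{a b_A} \, m_v e^{b_V^\top v} \, L(c^a e^{\beta_V^\top v} u).
\end{align*}
We call $m_v e^{\beta_V^\top v}$ the \emph{true weight} of $v$ and $m_v e^{b_V^\top v}$ its \emph{working weight}. Write $N_a = \sum_v N_{av}$ and $D_a = \sum_v D_{av}$, so that $\lambda = (N_0 + N_1)/(D_0 + D_1)$. Only the signs of the scores matter, so we multiply \eqref{eq:score} by $2 \sum_v m_v$. This gives
\begin{align}
  \label{eq:scores}
  U_A = \int_0^\tau \frac{N_1 D_0 - N_0 D_1}{D_0 + D_1} \, du,
  \qquad
  U_V = \sum_v v \, \mathcal R_v,
  \qquad
  \mathcal R_v = \sum_{a} \int_0^\tau (N_{av} - \lambda D_{av}) \, du,
\end{align}
with $\sum_v \mathcal R_v = 0$. For $\rho, \kappa > 0$, let $I(b_A, \rho, \kappa)$ denote the first integral in \eqref{eq:scores} evaluated at
\begin{align}
  \label{eq:limit}
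  N_a(u) = c^a \{g(c^a u) + \rho\},
  \qquad
  D_a(u) = e^{a b_A} \{L(c^a u) + \kappa\}.
\end{align}
The function $I$ is continuous. We write $\bar\lambda$ for the value of $\lambda$ under \eqref{eq:limit}.

\begin{lemma}
  \label{lem:tau}
  If $Z$ is nonconstant and $\Pr(Z > 0) = 1$, then some $\tau > 0$ satisfies \eqref{eq:criterion}. For any such $\tau$, as $\rho \to \infty$ and $\kappa / \rho \to 1$,
  \begin{align*}
    I(\beta_A, \rho, \kappa) \longrightarrow \frac{c K(\tau) - K(c \tau)}{1 + c} > 0.
  \end{align*}
\end{lemma}

\begin{proof}
The ratio $g/L$ decreases strictly from $1$, so $K(s) = \int_0^s (L - g) \, du > 0$ for $s > 0$. Since $L(u) \to \Pr(Z = 0) = 0$, we have $K(s)/s \to 0$ as $s \to \infty$. The positive sequence $K(c^k)/c^k$ thus tends to zero, so it decreases strictly from some index $k$ to $k+1$. Then $\tau = c^k$ satisfies \eqref{eq:criterion}.

At $b_A = \beta_A$, the functions in \eqref{eq:limit} satisfy
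\begin{align*}
  N_1 D_0 - N_0 D_1 &= c \big[ \kappa \{g(cu) - g(u)\} + \rho \{L(u) - L(cu)\} \big] + O(1), \\
  D_0 + D_1 &= (1 + c) \kappa + O(1),
\end{align*}
uniformly in $u$. Their ratio converges uniformly to $\frac{c}{1+c} \{(L - g)(u) - (L - g)(cu)\}$. Integrating over $[0, \tau]$ gives the result.
\end{proof}

\begin{lemma}
  \label{lem:three}
  Fix $\tau$, $b_A$ and $\rho > 0$. If $I(b_A, \rho, \rho) > 0$, then there is a three-valued covariate $V$, with $\beta_V = 1$, for which $\beta^\star_A > b_A$.
\end{lemma}

\begin{proof}
For $n \ge 2$, let $V$ take the values $0$, $-n$ and $-n^3$, with masses $1$, $\rho e^n$ and $e^{n^3}/n$. Write the working coefficient as $b_V = 1 - y/n^3$. The values $-n$ and $-n^3$ then have true weights $\rho$ and $1/n$, and working weights $\rho e^{y/n^2}$ and $e^y / n$.

Let $n \to \infty$. For these two values the arguments of $g$ and $L$ tend to zero. Hence $N_a$ and $D_a$ converge to \eqref{eq:limit} with $\kappa = \rho$, uniformly for $u \in [0,\tau]$ and for $y$ in any compact set. The limits of the $D_a$ are bounded away from zero. Consequently, uniformly for $y$ in compact sets,
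\begin{align*}
  U_A \to I(b_A, \rho, \rho),
  \qquad
  \mathcal R_{-n} = O(1),
  \qquad
  n \, \mathcal R_{-n^3} \to (1 + c)\tau - e^y (1 + e^{b_A}) \int_0^\tau \bar\lambda \, du.
\end{align*}
Since $U_V = -n \mathcal R_{-n} - n^3 \mathcal R_{-n^3}$, we obtain
\begin{align*}
  \frac{U_V}{n^2} \longrightarrow e^y (1 + e^{b_A}) \int_0^\tau \bar\lambda \, du - (1 + c)\tau.
\end{align*}
Choose $y_0$ so that this limit is negative at $y = -y_0$ and positive at $y = y_0$. For large $n$, the score $U_V$ then vanishes at some $y \in [-y_0, y_0]$, while $U_A > 0$ throughout that interval. Lemma~\ref{lem:basic} gives $\beta^\star_A > b_A$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:inflate}.}
Fix $\tau$ as in Lemma~\ref{lem:tau}. Then $I(\beta_A, \rho, \rho) > 0$ for large $\rho$, and Lemma~\ref{lem:three} proves (ii).

For (i), let $q, d > 0$. Let $V_1$ and $V_2$ be independent with values in $\{0, -1\}$ and
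\begin{align*}
  \Pr(V_k = -1) / \Pr(V_k = 0) = q e^d.
\end{align*}
Give both covariates the true coefficient $d$. Consider the working coefficients $b_A = \beta_A$ and $b_{V_1} = b_{V_2} = d - \log y$, where $y > 0$. A value of $V$ with $k$ coordinates equal to $-1$ has true weight $q^k$ and working weight $(qy)^k$. By symmetry, $U_{V_1} = U_{V_2}$. Because the $\mathcal R_v$ sum to zero, this common score equals $\sum_{v : v_1 = 0} \mathcal R_v$.

First let $d \to \infty$ with $q$ fixed. Uniformly for $u \in [0,\tau]$ and for $y$ in compact subsets of $(0,\infty)$, the functions $N_a$ and $D_a$ converge to \eqref{eq:limit} with
\begin{align*}
  \rho = 2q + q^2, \qquad \kappa = 2qy + q^2 y^2.
\end{align*}
With the same uniformity in $y$, we get $U_A \to I(\beta_A, \rho, \kappa)$ and
\begin{align*}
  U_{V_1} \longrightarrow J_q(y) = \sum_{a = 0}^1 c^a \int_0^\tau \big[ g(c^a u) + q - \bar\lambda(u) \{L(c^a u) + qy\} \big] \, du.
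\end{align*}
If now $q \to \infty$ with $y$ fixed, then $\bar\lambda \to y^{-2}$ uniformly in $u$, and so
\begin{align}
  \label{eq:J}
  J_q(y)/q \longrightarrow (1 + c) \, \tau \, (1 - 1/y).
\end{align}

We choose the constants in the following order. The ratio $\kappa/\rho$ lies between $y$ and $y^2$. By Lemma~\ref{lem:tau}, there are therefore $\epsilon \in (0,1)$ and $q_0$ such that $I(\beta_A, \rho, \kappa) > 0$ whenever $|y - 1| \le \epsilon$ and $q \ge q_0$. By \eqref{eq:J}, we can fix $q \ge q_0$ with $J_q(1 - \epsilon) < 0 < J_q(1 + \epsilon)$. Finally, take $d$ so large that $U_A > 0$ for all $y \in [1 - \epsilon, 1 + \epsilon]$ and that $U_{V_1}$ has opposite signs at the two endpoints. At some $y$ in this interval, $U_{V_1} = U_{V_2} = 0$ and $U_A > 0$. Lemma~\ref{lem:basic} gives $\beta^\star_A > \beta_A$. \qed

\paragraph{Proof of Proposition~\ref{prop:unbounded}.}
Set $b_A = M \beta_A$ and choose $t > 0$ so that
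\begin{align}
  \label{eq:t}
  c t > 1 + \frac{2c(1 + c)}{c - 1} \, e^{b_A}.
\end{align}
Put $z = e^{-t}$, $\rho = z$ and $\tau = t/z$. Let $Z$ equal $z$ or $2 - z$, each with probability $1/2$. Then $\E(Z) = 1$, and $Z = z e^{\gamma H}$ with $H \sim \Bernoulli(1/2)$ and $\gamma = \log\{(2 - z)/z\}$. Since $z < 1$,
\begin{align*}
  \tfrac12 e^{-zu} \le L(u) \le e^{-zu}.
\end{align*}

Consider \eqref{eq:limit} with $\kappa = \rho = z$, and let $\pi = D_1 / (D_0 + D_1)$. Then
\begin{align*}
  \pi(u) \le e^{b_A} \, \frac{L(cu) + z}{L(u)} \le 2 e^{b_A} \{ e^{-(c - 1) z u} + z e^{zu} \},
\end{align*}
and hence
\begin{align*}
  z \int_0^\tau \pi(u) \, du \le 2 e^{b_A} \left( \frac{1}{c - 1} + z e^t \right) = \frac{2c}{c - 1} \, e^{b_A}.
\end{align*}
The integrand of $I$ equals $N_1 (1 - \pi) - N_0 \pi$. Because $N_1 \ge cz$ and $N_0 = g + z$, it is at least $z\{c - (1 + c)\pi\} - g$. Using $z\tau = t$ and $\int_0^\tau g \, du \le 1$, we conclude that
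\begin{align*}
  I(b_A, z, z) \ge c t - \frac{2c(1 + c)}{c - 1} \, e^{b_A} - 1,
\end{align*}
which is positive by \eqref{eq:t}. Lemma~\ref{lem:three} now gives a three-valued covariate $V$ for which $\beta^\star_A > M \beta_A$. \qed

\end{document}
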